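\documentclass[reqno, 12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\setm}{\setminus}
\newcommand{\subs}{\subset}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\RO}{\operatorname{RO}}
\newcommand{\rcp}[1]{\operatorname{RC}^+(#1)}

\title[Resolvability of Lindelöf spaces and their products]{On the resolvability of Lindelöf spaces and of their products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space is called {\em weakly $\kappa$-resolvable} if it has a point-countable family of $\kappa$ dense sets.
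Assuming Shelah's Strong Hypothesis, which puts no bound on the continuum and is compatible with
supercompact cardinals, we prove:
\begin{enumerate}[(1)]
\item Every regular Lindelöf space $X$ with $\Delta(X)>\omega$ is weakly $\Delta(X)$-resolvable.
\item The product of any two such spaces is maximally resolvable, and so is the product of such a space with the rationals.
\end{enumerate}

These results include the case $|X|=\Delta(X)>\cf |X|=\omega$, to which Lipin reduced the question of
Juhász, Soukup and Szentmiklóssy whether $X$ itself is maximally resolvable. We do not settle that question,
but under the same hypothesis we reduce it to spaces built from few closed scattered-like subspaces.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A space $X$ is $\kappa$-{\em resolvable} if it has $\kappa$ pairwise disjoint dense subsets. It is
{\em maximally resolvable} if this holds for $\kappa=\Delta(X)$, the least size of a non-empty open set.

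Malykhin asked whether regular Lindelöf spaces with $\Delta(X)>\omega$ are 2-resolvable. After the work of
Pavlov \cite{P} and the positive answer of Filatova \cite{F}, Juhász, Soukup and Szentmiklóssy proved the following.

\begin{theorem}[\cite{JSSz2}]\label{tm:jss}
Every regular Lindelöf space $X$ with $\Delta(X)>\omega$ is $\omega$-resolvable.
\end{theorem}

They also obtained $\omega_1$-resolvability when $|X|=\Delta(X)=\omega_1$, and in \cite{JSSz3} they carried both results
over to Lindelöf-generated spaces. The question behind these papers, raised in \cite{JSSz2}, is whether the spaces
of Theorem \ref{tm:jss} are maximally resolvable. The closest result that we found in the literature is the following.

\begin{theorem}[Lipin, {\cite[Corollary 5.2]{L1}}]\label{tm:lipin}
A regular Lindelöf space $X$ with $|X|=\Delta(X)$ and $\cf|X|>\omega$ is maximally resolvable.
\end{theorem}

Lipin points out that the case $|X|=\Delta(X)>\cf|X|=\omega$ is all that remains, and leaves it open even for
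$\omega_1$-resolvability. This is the case that we study. We shall find the largest possible number of dense sets,
at the price of replacing disjointness by point-countability.

\begin{definition}
A space $X$ is {\em weakly $\kappa$-resolvable} if there are dense sets $D_\alpha\subs X$, $\alpha<\kappa$, such that
$\{\alpha : x\in D_\alpha\}$ is countable for each $x\in X$.
\end{definition}

If this holds and $Y$ has disjoint dense sets $Y_n$, $n<\omega$, then $X\times Y$ is $\kappa$-resolvable. Indeed, choose
injections $n_x:\{\alpha:x\in D_\alpha\}\to\omega$ and take the sets $\bigcup_{x\in D_\alpha}\{x\}\times Y_{n_x(\alpha)}$.
In particular, if $I_\omega$ is the countably infinite indiscrete space, then
\begin{equation}\label{eq:weak}
X\text{ is weakly $\kappa$-resolvable}\iff X\times I_\omega\text{ is $\kappa$-resolvable};
\end{equation}
for the implication from right to left, project to $X$.

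Shelah's Strong Hypothesis, SSH, says that $\operatorname{pp}(\mu)=\mu^+$ for all singular $\mu$. It follows from GCH and is
preserved by ccc forcing. We use it only through Theorem \ref{tm:sh}(a) below, and only for $\nu<|X|$. Our main result is:

\begin{theorem}[SSH]\label{tm:main}
Every regular Lindelöf space $X$ with $\Delta(X)>\omega$ is weakly $\Delta(X)$-resolvable.
\end{theorem}

By the above remark and Theorem \ref{tm:jss}, this has the following consequence.

\begin{corollary}[SSH]
If $X$ is regular Lindelöf, $\Delta(X)>\omega$ and $Y$ is $\omega$-resolvable, then $X\times Y$ is $\Delta(X)$-resolvable.
In particular, $X\times\mathbb Q$ is maximally resolvable, and so is the product of any two regular Lindelöf spaces of uncountable
dispersion character.
\end{corollary}

Large cardinals are a known source of spaces with few dense sets; for a recent pseudocompact example see \cite{L2}.
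From a measurable cardinal one gets a monotonically normal space of uncountable dispersion character on which every function into
$\omega_1$ is bounded on some non-empty open set, see \cite{JSSz1} and \cite{SS}. Such a space is not weakly $\omega_1$-resolvable.
So the Lindelöf property is essential in Theorem \ref{tm:main}, even under GCH.

The proof also shows where a counterexample to the original question would have to be. We call a space
$\theta$-{\em scattered} if $\Delta(Z)<\theta$ for each of its non-empty subspaces $Z$.

\begin{definition}
Let $\theta$ be an uncountable regular cardinal. A regular Lindelöf space $X$ is $\theta$-{\em thin} if
$|X|>\theta$, $\cf|X|=\omega$, and there are closed $\theta$-scattered sets $F_i\subs X$, $i<\theta$, whose union meets
every non-empty open set in $|X|$ points.
\end{definition}

\begin{theorem}[SSH]\label{tm:red}
If some regular Lindelöf space of uncountable dispersion character is not maximally resolvable, then for some
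uncountable regular $\theta$ there is a $\theta$-thin space that is not $\theta$-resolvable.
\end{theorem}

We do not know whether $\theta$-thin spaces are always $\theta$-resolvable, nor whether SSH can be dropped.
The use of stationary sets to classify accumulation points comes from \cite{P} and \cite{JSSz2}. The way we sort
ordinals by their ladders follows Solovay's splitting argument and its variants in \cite{FM} and \cite{LR}.

\medskip

We write $\tau^+(X)$ and $\rcp X$ for the non-empty open and the non-empty regular closed subsets of $X$, and
$S^\kappa_\theta=\{\delta<\kappa:\cf\delta=\theta\}$. We say that $A$ is {\em dense in} $V$ if $V\subs\overline A$. Regular spaces are $T_1$.
Besides the pressing down lemma, for ordinals and for stationary families of sets, we need the following known results.

\begin{theorem}[El'kin; see {\cite[Lemma 1.5]{L2}}]\label{tm:el}
If every $U\in\tau^+(X)$ includes a non-empty $\kappa$-resolvable subspace, then $X$ is $\kappa$-resolvable.
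\end{theorem}

\begin{theorem}[Shelah]\label{tm:sh}
Let $\theta<\nu$ be uncountable regular cardinals.
\begin{enumerate}[(a)]
\item \cite{Sh1} Under SSH, $\langle[\nu]^\theta,\subs\rangle$ has a cofinal subset of size $\nu$.
\item \cite{Sh2} There are a sequence $\langle a_\alpha:\alpha<\nu^+\rangle$ and a club $C\subs\nu^+$ such that each
$\delta\in C\cap S^{\nu^+}_\theta$ has a cofinal subset of type $\theta$ whose proper initial segments are in $\{a_\alpha:\alpha<\delta\}$.
\item \cite{Sh3} For $\mu=\theta^{++}$ there are clubs $d_\delta\subs\delta$ of type $\theta$, $\delta\in S^\mu_\theta$, such that every club
of $\mu$ includes some $d_\delta$.
\end{enumerate}
\end{theorem}

\section{Singular cardinals}

Theorem \ref{tm:main} will be proved by induction on the number of dense sets. This section supplies the singular step.
No separation axiom is assumed here, so the result applies to $X\times I_\omega$.

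\begin{theorem}\label{tm:sing}
Let $\theta$ be singular. If a space $Y$ is $\mu$-resolvable for all $\mu<\theta$, then it is $\theta$-resolvable.
\end{theorem}

For $\cf\theta=\omega$ this is due to Bhaskara Rao, who extended a theorem of Illanes \cite{I}; see \cite{JSSz0}, where the general case is
asked. We need it only as a tool, and give a full proof. The first lemma uses the device from Shelah's construction of stationary sets in $I[\lambda]$.

\begin{lemma}\label{lm:evade}
For each infinite ordinal $\rho$ there is a set $S$ of at most $|\rho|^{+4}$ sequences of ordinals of length $\rho$ with the following property.
For every function $\Phi$ on the proper initial segments of members of $S$, some $s\in S$ satisfies $s(j)\ne\Phi(s\rest j)$ for all $j<\rho$.
\end{lemma}

\begin{proof}
Put $\tau=|\rho|^+$ and $\mu=\tau^{++}$. Take $\langle d_\delta:\delta\in S^\mu_\tau\rangle$ from Theorem \ref{tm:sh}(c), and let $d_\delta(j)$ be the
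$j$th element of $d_\delta$. For $\gamma\in S^{\mu^+}_\mu$ fix an increasing continuous cofinal map $e_\gamma:\mu\to\gamma$.
Let $S$ consist of the sequences $\langle e_\gamma(d_\delta(j+1)):j<\rho\rangle$.

Given $\Phi$, take a continuous chain $\langle N_\beta:\beta<\mu\rangle$ of elementary submodels of size $\mu$ of a large $H(\chi)$, such that $N_0$
includes $\mu+1$ and contains $\Phi$ and $\langle d_\delta\rangle_\delta$, and $\langle N_\alpha:\alpha\le\beta\rangle\in N_{\beta+1}$.
Let $\gamma_\beta=N_\beta\cap\mu^+$ and $\gamma=\sup_\beta\gamma_\beta$. We have $e_\gamma(\beta)=\gamma_\beta$ on a club, which includes some $d_\delta$.
Let $s\in S$ be given by $\gamma$ and $\delta$. For $\beta=d_\delta(j+1)$ we have $s\rest j\in N_\beta$, so
$\Phi(s\rest j)\in N_\beta$, whereas $s(j)=\gamma_\beta\notin N_\beta$.
\end{proof}

Fix $\theta$ and $Y$ as in Theorem \ref{tm:sing}. We force with the algebra $\RO(Y)$ of regular open sets, and $G$ denotes the generic filter.
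A ground model set $A\subs Y$ is {\em positive} if $\operatorname{Int}\overline A\in G$. We say that $Z\subs Y$ is {\em rich} in $V\in\RO(Y)$ if, for each
$\mu<\theta$, it has $\mu$ disjoint subsets dense in $V$. Gluing along a maximal antichain shows that there is a largest such $V$,
possibly empty. We denote it by $R(Z)$.

\begin{lemma}\label{lm:names}
\begin{enumerate}[(a)]
\item If $V$ forces that there is a sequence of length $\mu$ of disjoint positive subsets of $Z$, then $Z$ has $\mu$ disjoint subsets dense in $V$.
\item If $W\in\RO(Y)$ and $W\subs Z_0\cup Z_1$, then $W\le R(Z_0)\vee R(Z_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a name for the sequence. For $\alpha<\mu$ take a maximal antichain $\mc A_\alpha$ below $V$ such that each $W\in\mc A_\alpha$ decides its
$\alpha$th term to be some $A_{\alpha,W}$. Then $\bigcup_{W\in\mc A_\alpha}W\cap A_{\alpha,W}$ is dense in $V$. These sets are disjoint, because
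conditions that intersect are compatible.

(b) Let $W\in G$, let $\mu<\theta$ be infinite, and let $D_\alpha$, $\alpha<\mu$, be disjoint dense sets. For each $\alpha$ there is $e<2$ such that
$D_\alpha\cap Z_e$ is positive. Hence, in the extension, some $Z_e$ has a sequence of length $\mu$ of disjoint positive subsets.
One value of $e$ works for unboundedly many, and so for all, $\mu<\theta$. Some $V\in G$ forces this, and $V\le R(Z_e)$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sing}]
Open subspaces inherit the hypothesis, so by Theorem \ref{tm:el} it is enough to find one non-empty $\theta$-resolvable subspace.
If some condition forces $|\theta|<\theta$, then Lemma \ref{lm:names}(a) provides one. Otherwise $\theta$ remains a singular cardinal in the extension.
Let $\rho=\cf\theta$ and let $\theta_j$, $j<\rho$, be cardinals below $\theta$ and cofinal in it. After shrinking $Y$ to an open subspace, we have a cardinal $\nu<\theta$ and names
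$\dot s_\delta$, $\delta<\nu$, that are forced to list a set $S$ as in Lemma \ref{lm:evade}, applied in the extension. Consider the Boolean values
\begin{align*}
O_j(\delta,\varepsilon)&=\|\dot s_\delta\rest j=\dot s_\varepsilon\rest j\|,\\
L_j(\delta,\varepsilon)&=\|\delta\text{ is least with }\dot s_\delta\rest(j+1)=\dot s_\varepsilon\rest(j+1)\|.
\end{align*}
By recursion on $j<\rho$ we define sets $A_j(\varepsilon)\subs Y$, $\varepsilon<\nu$, so that
\begin{equation}\label{eq:dis}
A_i(\varepsilon')\cap A_j(\varepsilon)\cap O_{j+1}(\varepsilon,\varepsilon')=\emptyset
\quad\text{if } i\le j\text{ and }(i,\varepsilon')\ne(j,\varepsilon).
\end{equation}
At stage $j$ put
$$Z_j(\delta)=\bigcup\{A_i(\varepsilon)\cap O_{j+1}(\delta,\varepsilon):i<j,\ \varepsilon<\nu\},\qquad R_j(\delta)=R(Y\setm Z_j(\delta)).$$
For each $\delta$ choose disjoint sets $P_j(\delta,\varepsilon)\subs Y\setm Z_j(\delta)$, $\varepsilon<\nu$, each having $\theta_j$ disjoint subsets dense in $R_j(\delta)$. Let
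$$A_j(\varepsilon)=\bigcup_{\delta<\nu}P_j(\delta,\varepsilon)\cap L_j(\delta,\varepsilon).$$
To check \eqref{eq:dis}, let $y\in P_j(\delta,\varepsilon)\cap L_j(\delta,\varepsilon)\cap O_{j+1}(\varepsilon,\varepsilon')$. Then $y\in L_j(\delta,\varepsilon')$.
If $i<j$, then $y\notin A_i(\varepsilon')$ because $y\notin Z_j(\delta)$. If $y\in A_j(\varepsilon')$, then $y\in P_j(\delta,\varepsilon')$, so $\varepsilon'=\varepsilon$.

In the extension, call $s_\varepsilon\rest(j+1)$ {\em blocked} if $R_j(\delta)\notin G$, where $\delta$ is the index with $L_j(\delta,\varepsilon)\in G$.
A sequence has at most one blocked one-step extension. Indeed, suppose that $W\in G$ forces $\dot s_\delta$ and $\dot s_{\delta'}$ to differ first at $j$.
A point of $W\cap Z_j(\delta)\cap Z_j(\delta')$ would lie in $A_i(\varepsilon)\cap A_k(\varepsilon')\cap O_j(\varepsilon,\varepsilon')$ for some $i,k<j$ and
$\varepsilon\ne\varepsilon'$, contrary to \eqref{eq:dis}. So $R_j(\delta)$ or $R_j(\delta')$ is in $G$ by Lemma \ref{lm:names}(b).

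By the choice of $S$, there are therefore $\varepsilon<\nu$ and a condition $V$ forcing that no initial segment of $\dot s_\varepsilon$ is blocked.
This means that $V\cap L_j(\delta,\varepsilon)\subs R_j(\delta)$ for all $j$ and $\delta$. The sets $L_j(\delta,\varepsilon)$, $\delta<\nu$, are disjoint and have dense union, so
$A_j(\varepsilon)$ has $\theta_j$ disjoint subsets dense in $V$. The sets $A_j(\varepsilon)$, $j<\rho$, are disjoint by \eqref{eq:dis}. Hence $V$ is $\theta$-resolvable.
\end{proof}

\section{Thin spaces}

From now on $\theta$ is an uncountable regular cardinal. This section is devoted to the following theorem of ZFC.

\begin{theorem}\label{tm:thin}
Every $\theta$-thin space is weakly $\theta$-resolvable.
\end{theorem}

The following conventions are in force here and in the next section. The space $X$ is regular and Lindelöf, hence normal, and
its underlying set is a cardinal $\lambda>\theta$ of countable cofinality. We fix a regular $\nu$ with $\theta<\nu<\lambda$ and put $\sigma=\nu^+$.
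For each limit ordinal $\delta<\lambda$ we fix a cofinal set $c_\delta\subs\delta$ of order type $\cf\delta$.

A {\em model} is an elementary submodel of $\langle H(\chi),\in,<^*\rangle$ of size $\nu$ that includes $\nu+1$ and contains $X$ and its topology.
Here $\chi$ is large and $<^*$ is a well-order. Every element of a model that has size at most $\nu$ is a subset of it.

For a model $M$ let $\Gamma(M)=\{\gamma\in M\cap\lambda:\cf\gamma>\nu\}$. For $\gamma\in\Gamma(M)$ put $\gamma^-=\sup(M\cap\gamma)$ and $J_\gamma=[\gamma^-,\gamma)$.
These intervals partition $X\setm M$: a point $z\notin M$ lies in $J_\gamma$, where $\gamma$ is the least ordinal of $M$ above $z$.
A set $B\subs X\setm M$ is $M$-{\em bounded} if $B\cap J_\gamma$ is bounded in $\gamma$ for each $\gamma\in\Gamma(M)$. All subsets of $X\setm M$ of size at most $\nu$ are $M$-bounded.
If $N$ is a model and $M\in N$, then
$$B(M,N)=\bigcup\{[\gamma^-,\sup(N\cap\gamma)):\gamma\in\Gamma(M)\}$$
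is $M$-bounded and includes every $M$-bounded set that belongs to $N$.

\begin{definition}
A set $R\subs X$ is {\em split} if there is a point-finite family $\langle A_\alpha:\alpha<\nu\rangle$ of subsets of $X$ with $R\subs\overline{A_\alpha}$ for all $\alpha$.
\end{definition}

\begin{lemma}\label{lm:merge}
Let $\langle D_\xi:\xi<\sigma\rangle$ be point-finite and let $|R|\le\nu$. If each $x\in R$ lies in $\overline{D_\xi}$ for $\sigma$ many $\xi$, then $R$ is split.
\end{lemma}

\begin{proof}
Choose distinct $\xi(x,\alpha)$ for $x\in R$ and $\alpha<\nu$ with $x\in\overline{D_{\xi(x,\alpha)}}$, and put $A_\alpha=\bigcup_{x\in R}D_{\xi(x,\alpha)}$.
\end{proof}

\begin{lemma}\label{lm:M}
For each $D\subs X$ with $|D|\le\nu$ there are a model $M\supset D$ and a split set $R\subs M\cap X$ such that no point of $(M\cap X)\setm R$ is in the closure of an $M$-bounded set.
\end{lemma}

\begin{proof}
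Take a continuous chain of models $\langle M_\xi:\xi<\sigma\rangle$ with $D\subs M_0$ and $M_\xi\in M_{\xi+1}$, and let $D_\xi=B(M_\xi,M_{\xi+1})$.
For $z\in X$, the least ordinal $\ge z$ in $M_\xi$ does not increase with $\xi$, and it drops from $\xi$ to $\xi+1$ whenever $z\in D_\xi$.
So $\langle D_\xi:\xi<\sigma\rangle$ is point-finite.

Let $R^*$ be the set of points lying in $\overline{D_\xi}$ for $\sigma$ many $\xi$. By continuity there is a limit ordinal $\xi$ such that $\overline{D_\xi}$ misses $(M_\xi\cap X)\setm R^*$.
Put $M=M_\xi$ and $R=R^*\cap M$, which is split by Lemma \ref{lm:merge}. If $x\in M\cap X$ is in the closure of an $M$-bounded set, then there is such a set in $M_{\xi+1}$.
Hence $x\in\overline{D_\xi}$, and so $x\in R$.
\end{proof}

With $M$ and $R$ as in Lemma \ref{lm:M}, we call a closed set $T\subs(M\cap X)\setm R$ {\em heavy} if no intersection of at most $\nu$ open sets including $T$ is a subset of $M$.
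The empty set is not heavy.

\begin{lemma}\label{lm:heavy}
There is a point-countable family $\langle A_\alpha:\alpha<\theta\rangle$ such that every open set that includes a heavy set meets every $A_\alpha$.
\end{lemma}

\begin{proof}
Let $\mc N$ be the family of unions $N$ of increasing sequences of models $\langle N_i:i<\omega_1\rangle$ with $N_i\in N$ for all $i$. It is stationary in $[H(\chi)]^\nu$.
If $M\in N\in\mc N$ and $\gamma\in\Gamma(M)$, then $\sup(N\cap\gamma)$ belongs to $J_\gamma$ and has cofinality $\omega_1$.

For each $\gamma\in\Gamma(M)$ there is an increasing sequence $\langle\beta_{\gamma,\alpha}:\alpha\le\theta\rangle$ in $J_\gamma$ such that, for each $\alpha<\theta$,
\begin{equation}\label{eq:win}
c_{\sup(N\cap\gamma)}\cap[\beta_{\gamma,\alpha},\beta_{\gamma,\alpha+1})\ne\emptyset\quad\text{for stationarily many }N\in\mc N.
\end{equation}
Indeed, if $M,\beta_{\gamma,\alpha}\in N$, then the first element of $c_{\sup(N\cap\gamma)}$ above $\beta_{\gamma,\alpha}$ is below some member of $N\cap\gamma$, and pressing down yields
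$\beta_{\gamma,\alpha+1}$. At limit stages we take suprema.

For $y\in X$ let $\ell(y)$ be the least $\delta$, if there is one, such that $\delta\in J_\gamma$ and $y\in\overline{[\gamma^-,\delta)}$ for some $\gamma\in\Gamma(M)$.
It is defined for all $y\notin M$. Put $X_\gamma=\ell^{-1}(J_\gamma)$. Let $A_\alpha$ consist of those $y$ for which, for some $\gamma$, we have $y\in X_\gamma$ and
$$\cf\ell(y)=\omega_1,\qquad\ell(y)>\beta_{\gamma,\theta},\qquad c_{\ell(y)}\cap[\beta_{\gamma,\alpha},\beta_{\gamma,\alpha+1})\ne\emptyset.$$
Here $c_{\ell(y)}\cap\beta_{\gamma,\theta}$ is countable, so the family is point-countable.

Let $T$ be heavy, let $U\supset T$ be open, and let $\alpha<\theta$. Let $\mc F$ be the family of intersections of at most $\nu$ closed neighborhoods of $T$.
Each member of $\mc F$ meets some $X_\gamma$. As $\mc F$ is closed under intersections of size $\nu$ and $|\Gamma(M)|\le\nu$, there is a least $\gamma$ such that $X_\gamma$ meets all members of $\mc F$.
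For the same reason, some $Z\in\mc F$ is included in $U$ and misses $X_{\gamma'}$ for all $\gamma'<\gamma$.

Take $N=\bigcup_iN_i$ as in \eqref{eq:win} containing $M$, $T$, $Z$ and $\beta_{\gamma,\theta}$, and put $\delta=\sup(N\cap\gamma)$. Since $\bigcap(\mc F\cap N_i)\in\mc F\cap N$, we may pick
$y_i\in N\cap X_\gamma\cap\bigcap(\mc F\cap N_i)$. Then $\ell(y_i)<\delta$. As $X$ is Lindelöf, there is a point
$$y\in\bigcap_{i<\omega_1}\overline{\{y_j:j\ge i\}}.$$
It lies in $\overline{[\gamma^-,\delta)}$ and in every member of $\mc F\cap N$, in particular in $Z$. For $\xi\in N\cap J_\gamma$ the set $\overline{[\gamma^-,\xi)}$ misses $T$, so it misses a member
of $\mc F\cap N$, and so it does not contain $y$. It follows that $\ell(y)=\delta$, and thus $y\in U\cap A_\alpha$.
\end{proof}

For a space $E$ let $E^{(0)}=E$, obtain $E^{(\rho+1)}$ from $E^{(\rho)}$ by removing all its relatively open subsets of size $<\theta$, and take intersections at limit stages.
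If $E$ is $\theta$-scattered, then there is a least $\rho$ with $E^{(\rho)}=\emptyset$, denoted by $\hgt(E)$. If $E'\subs E\setm E^{(\rho)}$, then $\hgt(E')\le\rho$.

\begin{proof}[Proof of Theorem \ref{tm:thin}]
Let $F_i$, $i<\theta$, witness that $X$ is $\theta$-thin, and put $F=\bigcup_iF_i$. Since $\cf\lambda=\omega$ and $\nu$ is arbitrary, it is enough to find, for a given $D\subs X$ of size
at most $\nu$, a point-countable family of $\theta$ sets each of which has $D$ in its closure.

Take $M$ and $R$ from Lemma \ref{lm:M}. Let $Q$ be the set of those $x\in D$ that have a closed neighborhood $U_x$ which misses $R$ and includes no heavy set.
Every neighborhood of a point of $D\setm Q$ meets $R$ or includes a heavy set. So $D\setm Q$ is taken care of by Lemma \ref{lm:heavy} and the fact that $R$ is split.

To deal with $Q$, take an increasing chain of models $\langle N_\alpha:\alpha<\theta\rangle$ with $N_\alpha\in N_{\alpha+1}$, such that $N_0$ contains $M$, $\langle U_x:x\in Q\rangle$ and $\langle F_i:i<\theta\rangle$.
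Let $N$ be its union. The set $(N_\alpha\cap X)\setm M$ is $M$-bounded, so each $x\in Q$ has a closed neighborhood $W_{x,\alpha}\in N_{\alpha+1}$ with
$$W_{x,\alpha}\subs U_x\quad\text{and}\quad W_{x,\alpha}\cap N_\alpha\subs M.$$
Put $A_\alpha=(F\setm N)\cap\bigcup_{x\in Q}W_{x,\alpha}$. Then $Q\subs\overline{A_\alpha}$ because $|N|<\lambda$. We show that these sets form a point-finite family.

Fix $z\in F_i\setm N$. Let $r(\alpha)$ be the least value of $\hgt(E)$ for closed sets $E\in N_\alpha$ with $z\in E\subs F_i$. The function $r$ is non-increasing, so it suffices to prove that
$z\in W_{x,\alpha}$ implies $r(\alpha+1)<r(\alpha)$.

Let $E\in N_\alpha$ attain $r(\alpha)$. If $\hgt(E)$ were a limit ordinal, then $E$ would be covered by countably many closed subsets of smaller height. Such a cover could be found in $N_\alpha$,
contradicting the choice of $E$. Thus $\hgt(E)=\rho+1$ for some $\rho$. The closed set $E^{(\rho)}$ is Lindelöf and locally of size $<\theta$. Hence it has size $<\theta$ and is a subset of $N_\alpha$.

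Consequently $T=E^{(\rho)}\cap W_{x,\alpha}$ is a closed subset of $M\cap U_x$, and it is not heavy by the choice of $U_x$. As $T\in N_{\alpha+1}$, a family of open sets witnessing this can be found in $N_{\alpha+1}$.
Since $z\notin M$, one of its members, say $O$, omits $z$. Now $(E\cap W_{x,\alpha})\setm O$ is a closed set in $N_{\alpha+1}$ which contains $z$ and misses $E^{(\rho)}$. Therefore $r(\alpha+1)\le\rho$.
\end{proof}

\section{Tame spaces}

In this section we assume SSH and treat the following class of spaces.

\begin{definition}
A $\theta$-{\em chain} in a non-empty space $H$ is an increasing sequence $\langle F_i:i<\theta\rangle$ of closed nowhere dense subsets of $H$ with union $H$.
A space is $\theta$-{\em tame} if none of its non-empty closed subspaces has a $\theta$-chain.
\end{definition}

\begin{theorem}\label{tm:tame}
Let $X$ be a $\theta$-tame regular Lindelöf space with $|X|=\Delta(X)=\lambda>\theta$ and $\cf\lambda=\omega$. Then there is $h:X\to\theta$ such that
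$$|\{z\in U:h(z)\ge i\}|=\lambda\quad\text{for all }U\in\tau^+(X)\text{ and }i<\theta.$$
\end{theorem}

We fix such a space $X$ and keep the conventions of the previous section. The proof needs two lemmas, and these need some more terminology.

A model $N$ is {\em approachable} if it is the union of an increasing sequence of models $\langle N_j:j<\theta\rangle$ whose proper initial segments belong to $N$.
A {\em tower} is an increasing continuous sequence of models $\langle N_\xi:\xi<\sigma\rangle$ with $\langle N_\eta:\eta\le\xi\rangle\in N_{\xi+1}$ for all $\xi$.
The unions of towers form a stationary subset of $[H(\chi)]^\sigma$.

For every tower there is a club $C\subs\sigma$ such that $N_\xi$ is approachable and $N_\xi\cap\sigma=\xi$ whenever $\xi\in C\cap S^\sigma_\theta$.
To see this, take the sequence of Theorem \ref{tm:sh}(b) in $N_0$. If $a$ is the cofinal subset of $\xi$ given there, then $\langle N_\eta:\eta\in a\rangle$ witnesses that $N_\xi$ is approachable.

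\begin{lemma}\label{lm:refl}
Let $N$ be an approachable model containing a closed set $E\subs X$, a map $g:X\to\lambda$, and ordinals $\beta<\gamma$ with $\cf\gamma>\nu$. Put $\delta=\sup(N\cap\gamma)$ and
$C_\xi=\overline{g^{-1}[\beta,\xi)}$. Suppose that $z\in E$, that $\beta\le g(z)<\gamma$, and that for each $\xi<\delta$ some closed set $W\in N$ contains $z$ and misses $C_\xi$. Then
$$E\cap C_\delta\setm\bigcup_{\xi<\delta}C_\xi\ne\emptyset.$$
\end{lemma}

\begin{proof}
Let $\langle N_j:j<\theta\rangle$ witness approachability. The ordinals $\delta_j=\sup(N_j\cap\gamma)$ belong to $N$ and are cofinal in $\delta$. Let $e_k$ be the $<^*$-least map of $\nu$ onto $N_k$.
For $j<\theta$ choose a closed set $W_j\in N$ containing $z$ and missing $C_{\delta_j}$, say $W_j=e_{k_j}(t_j)$.

By Theorem \ref{tm:sh}(a), $N$ includes a cofinal subset of $[\nu]^\theta$. So there is $b:\theta\to\nu$ in $N$ whose range contains all $t_j$. For $i<\theta$ let $\mc W_i$ be the family of
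all closed subsets of $X$ of the form $e_k(b(l))$ with $k,l<i$. Then $\mc W_i\in N$, and there is a club $K\subs\theta$ of limit ordinals $i$ such that $W_j\in\mc W_i$ for all $j<i$.

For $i\in K$, elementarity, with $z$ as a witness, gives a point $z_i\in N\cap E$ such that $\beta\le g(z_i)<\gamma$ and
\begin{equation}\label{eq:zi}
\text{for each $j<i$, some member of $\mc W_i$ contains $z_i$ and misses $C_{\delta_j}$.}
\end{equation}
Note that $g(z_i)<\delta$. Let $H$ be the set of points each of whose neighborhoods contains $z_i$ for stationarily many $i\in K$.
As $X$ is Lindelöf, every closed set containing $z_i$ for stationarily many $i$ meets $H$. In particular, $H$ is a non-empty closed subset of $E\cap C_\delta$.

We claim that $H\cap C_{\delta_j}$ is nowhere dense in $H$ for each $j$. Let $V$ be a closed neighborhood of a point of $H$. There are stationarily many $i>j$ with $z_i\in V$.
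By \eqref{eq:zi} and pressing down on the pairs $(k,l)$, a single closed set $W$ missing $C_{\delta_j}$ contains $z_i$ for stationarily many of these $i$. So $V\cap W$ meets $H$, which proves the claim.

Since $X$ is $\theta$-tame, the sets $C_{\delta_j}$ do not cover $H$.
\end{proof}

The next lemma replaces the many intervals $J_\gamma$ by a single scale of length $\sigma$.

\begin{lemma}\label{lm:g}
Let $M$ and $R$ be as in Lemma \ref{lm:M}, and let $Q=(M\cap X)\setm R$. There is $g:X\to\sigma$ that is unbounded on every neighborhood of every point of $Q$.
\end{lemma}

\begin{proof}
For a tower with $M\in N_0$ and for $\gamma\in\Gamma(M)$, write $\delta(\gamma,\xi)=\sup(N_\xi\cap\gamma)$. This is an increasing continuous function of $\xi$ with values in $J_\gamma$.

We first define a pointwise increasing sequence $\langle f_\alpha:\alpha<\sigma\rangle$ in $\prod_{\gamma\in\Gamma(M)}J_\gamma$. The requirement for $\alpha$ is that stationarily many members of $[H(\chi)]^\sigma$
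be unions of towers, with $M\in N_0$, such that for every $\gamma\in\Gamma(M)$ the set
\begin{equation}\label{eq:stat}
\{\xi\in S^\sigma_\theta:c_{\delta(\gamma,\xi)}\cap[f_\alpha(\gamma),f_{\alpha+1}(\gamma))\ne\emptyset\}
\end{equation}
is stationary. We choose $f_0$ arbitrarily and take suprema at limit stages. Given $f_\alpha$, consider a tower with $M,f_\alpha\in N_0$. For $\xi\in S^\sigma_\theta$, the first element of $c_{\delta(\gamma,\xi)}$
above $f_\alpha(\gamma)$ is below $\delta(\gamma,\eta)$ for some $\eta<\xi$. For each $\gamma$, one value $\eta_\gamma$ works for stationarily many $\xi$. Put $\eta=\sup_\gamma\eta_\gamma<\sigma$.
Then $\gamma\mapsto\delta(\gamma,\eta)$ is a suitable $f_{\alpha+1}$ for this tower, and it belongs to the union of the tower. Pressing down gives one function that is suitable for stationarily many unions.

For $y\in X$ and $\gamma\in\Gamma(M)$ let $\ell_\gamma(y)$ be the least $\delta\in J_\gamma$ with $y\in\overline{[\gamma^-,\delta)}$, if there is one. Let $g_0(y)$ be the supremum of the ordinals $\alpha+1$ such that, for some $\gamma$,
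$$\cf\ell_\gamma(y)=\theta\quad\text{and}\quad c_{\ell_\gamma(y)}\cap[f_\alpha(\gamma),f_{\alpha+1}(\gamma))\ne\emptyset.$$
There are at most $\nu$ such $\alpha$, so $g_0(y)<\sigma$. Let $Q'$ be the set of those $x\in Q$ that have a closed neighborhood $U_x$ on which $g_0$ is bounded, and let $\alpha<\sigma$ be a common bound.

Take a tower for which all the sets \eqref{eq:stat} are stationary and whose union contains $\langle U_x:x\in Q'\rangle$. Dropping an initial segment, we may assume that this sequence is in $N_0$.
For $x\in Q'$ and $\xi<\sigma$ choose a closed neighborhood $W_{x,\xi}\in N_{\xi+1}$ of $x$ that is included in $U_x$ and misses $\overline{B(M,N_\xi)}$.

We claim that $\{\xi:z\in W_{x,\xi}\}$ is bounded in $\sigma$ whenever $x\in Q'$ and $z\in X\setm M$. Suppose not, and let $z\in J_\gamma$.
Pick a limit point $\xi$ of this set such that $\xi$ belongs to the set \eqref{eq:stat} and $N_\xi$ is approachable. Lemma \ref{lm:refl}, applied to $N_\xi$, $U_x$, the identity map and $\gamma^-<\gamma$, yields
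$y\in U_x$ with $\ell_\gamma(y)=\delta(\gamma,\xi)$. But then $g_0(y)>\alpha$, a contradiction.

So we may define $g_1:X\to\sigma$ by $g_1(z)=0$ for $z\in M$ and
$$g_1(z)=\sup\{\xi:z\in W_{x,\xi}\text{ for some }x\in Q'\}$$
for $z\notin M$. No non-empty open set is included in $M$, hence $g_1$ is unbounded on every neighborhood of a point of $Q'$. Thus $g=\max(g_0,g_1)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:tame}]
Call $P\subs X$ {\em served} if there is $h:X\to\theta$ such that $|\{z\in U:h(z)\ge i\}|\ge\nu$ for all $i<\theta$ and all open $U$ meeting $P$.
It is enough to show that every $D\subs X$ of size at most $\nu$ is served. Indeed, we can then apply this with $D=\nu=\nu_n$, for an increasing sequence of regular cardinals $\nu_n$ converging to $\lambda$,
and take the supremum of the resulting functions.

A finite union of served sets is served, by taking maxima. Every split set is served: index the point-finite family by $\theta\times\nu$, and let $h(z)$ be the largest first index of a member containing $z$, or $0$ if there is none.

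Given $D$, take $M$ and $R$ from Lemma \ref{lm:M}, and $Q$ and $g$ from Lemma \ref{lm:g}. As $D\subs R\cup Q$, it remains to serve $Q$, which we divide into three parts.

Let $Q_1$ consist of those $x\in Q$ such that for each $\beta<\sigma$ there is $\xi<\sigma$ with $x\in\overline{g^{-1}[\beta,\xi)}$. Since $|Q_1|\le\nu$, there are $\nu$ disjoint intervals of $\sigma$ each of whose preimages has $Q_1$ in its closure.
So $Q_1$ is split.

Fix $\beta<\sigma$ such that all the sets $C_\xi=\overline{g^{-1}[\beta,\xi)}$, $\xi<\sigma$, miss $Q\setm Q_1$. Partition $S^\sigma_\theta$ into stationary sets $S_\alpha$, $\alpha<\sigma$, and consider the disjoint sets
$$A_\alpha=\bigcup_{\delta\in S_\alpha}\Bigl(C_\delta\setm\bigcup_{\xi<\delta}C_\xi\Bigr).$$
Let $Q_2$ consist of the points of $Q$ that lie in $\overline{A_\alpha}$ for $\sigma$ many $\alpha$. It is split by Lemma \ref{lm:merge}.

Finally let $Q_3=Q\setm(Q_1\cup Q_2)$. There is a single $\alpha$ such that each $x\in Q_3$ has a closed neighborhood $U_x$ missing $A_\alpha$. For $\xi<\sigma$ choose a closed neighborhood $W_{x,\xi}\subs U_x$ of $x$ that misses $C_\xi$.
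Take an approachable model $N$ containing $g$, $\beta$ and these two systems of neighborhoods, with $\delta=N\cap\sigma\in S_\alpha$. Let $\langle\xi_j:j<\theta\rangle$ be increasing and cofinal in $\delta$.

If $g(z)\ge\beta$, then the set
$$\{j<\theta:z\in W_{x,\xi_j}\text{ for some }x\in Q_3\}$$
is bounded in $\theta$. Otherwise $z$ lies in some $U_x$, and Lemma \ref{lm:refl} with $E=U_x$ and $\gamma=\sigma$ shows that $U_x$ meets $A_\alpha$.
Let $h(z)$ be the supremum of this set if $g(z)\ge\beta$, and let $h(z)=0$ otherwise. If $U$ is a neighborhood of $x\in Q_3$ and $j<\theta$, then $g$ is unbounded on $U\cap W_{x,\xi_j}$.
So $U$ contains $\sigma$ points $z$ with $h(z)\ge j$, and $Q_3$ is served.
\end{proof}

\section{Arbitrary Lindelöf spaces}

Theorems \ref{tm:main} and \ref{tm:red} are both derived from the following description of a minimal counterexample.

\begin{theorem}[SSH]\label{tm:min}
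Let $I$ be a non-empty countable indiscrete space. Suppose that $\theta$ is the least cardinal for which there is a regular Lindelöf space $X$ with $\Delta(X)\ge\theta+\omega_1$ such that
$X\times I$ is not $\theta$-resolvable. Then $\theta$ is uncountable and regular, and there is such a space that is $\theta$-thin.
\end{theorem}

\begin{proof}
The cardinal $\theta$ is uncountable by Theorem \ref{tm:jss} and regular by Theorem \ref{tm:sing}. Call a non-empty subspace $Z\subs X$ {\em good} if $Z\times I$ is $\theta$-resolvable.
By Theorem \ref{tm:el}, after passing to a member of $\rcp X$, we may assume that $X$ has no good subspace.

If $H\subs X$ is closed and $\Delta(H)\ge\theta$, then $H$ has a non-empty regular closed subset $H'$ with $|H'|=\Delta(H')\ge\theta$. For any such $H'$, Theorem \ref{tm:lipin} gives $\cf|H'|=\omega$, and so $|H'|>\theta$.
In particular, we may assume that $|X|=\Delta(X)>\theta$ and $\cf|X|=\omega$.

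\medskip

{\bf Step 1.} There are a closed set $H\subs X$ with $|H|=\Delta(H)\ge\theta$ and an increasing sequence $\langle F_i:i<\theta\rangle$ of closed nowhere dense subsets of $H$ whose union meets each member of $\tau^+(H)$ in $|H|$ points.

\smallskip

If $X$ is not $\theta$-tame, then some closed subspace has a $\theta$-chain. Its dispersion character is at least $\theta$, and a suitable regular closed subset of it is as required.

So let $X$ be $\theta$-tame, and take $h$ from Theorem \ref{tm:tame}. If there are $i_0<\theta$ and $U\in\tau^+(X)$ such that $U\cap h^{-1}[i_0,i)$ is nowhere dense for all $i<\theta$, then we take $H\in\rcp X$ with $H\subs U$, and
$F_i=H\cap\overline{h^{-1}[i_0,i)}$.

Assume that there are no such $i_0$ and $U$. By recursion on $\alpha<\theta$ we choose disjoint families $\mc V_\alpha\subs\tau^+(X)$ with dense union, and for $V\in\mc V_\alpha$ ordinals $i(\alpha,V)<j(\alpha,V)<\theta$, such that
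\begin{enumerate}[(i)]
\item $h^{-1}[i(\alpha,V),j(\alpha,V))$ is dense in $V$;
\item $j(\alpha',V')\le i(\alpha,V)$ whenever $\alpha'<\alpha$ and $V'\in\mc V_{\alpha'}$ meets $V$.
\end{enumerate}
At stage $\alpha$, the open sets
$$G_i=\bigcup\{V':\alpha'<\alpha,\ V'\in\mc V_{\alpha'},\ j(\alpha',V')>i\},\qquad i<\theta,$$
decrease and have empty intersection. Every $U\in\tau^+(X)$ has a non-empty open subset missing some $G_i$, for otherwise the sets $\overline U\setm G_i$ would form a $\theta$-chain in $\overline U$.
By our assumption, some $h^{-1}[i,j)$ is dense in a still smaller non-empty open set. So we can let $\mc V_\alpha$ be a maximal disjoint family of sets obtained in this way. But now the sets
$$\bigcup_{V\in\mc V_\alpha}V\cap h^{-1}[i(\alpha,V),j(\alpha,V)),\qquad\alpha<\theta,$$
are disjoint and dense, so $X$ is good, a contradiction.

\medskip

{\bf Step 2.} Some member of $\rcp H$ is $\theta$-thin.

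\smallskip

Let $K_i$ be the union of all subspaces of $F_i$ of dispersion character at least $\theta$. These sets are closed and increase with $i$, and $\Delta(K_i)\ge\theta$ unless $K_i=\emptyset$.
We claim that $\bigcup_iK_i$ is nowhere dense in $H$.

Suppose that it is dense in $V\in\tau^+(H)$. The sets $P_i=V\cap K_i\setm\overline{\bigcup_{j<i}K_j}$ are disjoint, and $P_i$ is open in $K_i$. By the minimality of $\theta$, there are disjoint dense sets
$P_{i,\alpha}\subs P_i\times I$, $\alpha<i$. If $U\in\tau^+(V)$ and $\alpha<\theta$, then $U\setm K_\alpha$ is non-empty and open. The least $i$ for which it meets $K_i$ is greater than $\alpha$, and $U$ meets $P_i$ for this $i$.
Hence the disjoint sets $\bigcup_{i>\alpha}P_{i,\alpha}$, $\alpha<\theta$, are dense in $V\times I$. So $V$ is good, which is impossible.

Thus some $H'\in\rcp H$ misses every $K_i$. The closed sets $F_i\cap H'$ are then $\theta$-scattered, and they witness that $H'$ is $\theta$-thin. As $H'$ is not good, the proof is complete.
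\end{proof}

\begin{proof}[Proof of Theorems \ref{tm:main} and \ref{tm:red}]
If Theorem \ref{tm:main} failed, then \eqref{eq:weak} and Theorem \ref{tm:min} with $I=I_\omega$ would give a $\theta$-thin space that is not weakly $\theta$-resolvable, contradicting Theorem \ref{tm:thin}.
Theorem \ref{tm:red} is the case $|I|=1$ of Theorem \ref{tm:min}.
\end{proof}

\end{document}
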